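\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\stm}[1]{\medskip\noindent\textit{#1.}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill\textit{Q.E.D.}\medskip}

\begin{document}

\title{Minimax predictive density operators for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka (2006) found the best predictive density operator under the quantum $\alpha$-divergence for a given prior and a given measurement.
We drop the prior and optimize over all collective measurements.
The task is to measure $N$ copies of an unknown state of rank at most $r$ in dimension $d$ and to predict the joint state of $M$ further copies.
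For $-3\le\alpha<1$ and $M/N\to t$, we obtain the limit of the minimax risk in closed form.
The nonzero eigenvalues may be degenerate and may tend to zero, provided that they remain much larger than $1/N$.
For the relative entropy we also give a bound for all $N$, $M$ and all states, which is asymptotically within a factor $1+2/d$ of the optimum.
\end{abstract}

\maketitle

\section{Introduction}

In classical statistics, a predictive density for future data is judged by its divergence from the true density.
Once a prior is chosen, the optimal rule is known.
It is the posterior mixture for the Kullback-Leibler divergence~\cite{Ait} and the normalized posterior $\alpha$-mixture for the $\alpha$-divergence~\cite{Cor}.
Without a prior one asks for the minimax risk.
When $M$ observations are predicted from $N$ in a normal location model with $k$ parameters, the minimax Kullback-Leibler risk is
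\begin{equation}
\frac{k}{2}\log(1+t),\qquad t=M/N, \label{eq:cl}
\end{equation}
see Liang and Barron~\cite{LB}.

In quantum statistics, the Bayesian half of this picture is due to Tanaka and Komaki~\cite{TK} for the relative entropy and to Tanaka~\cite{Tanaka} for the quantum $\alpha$-divergence.
Their theorems allow any $N$ and $M$.
They take the measurement as given, however, and do not tell how small the risk can be made.

Later work has answered parts of this question.
Minimax rules were characterized as limits of Bayes rules~\cite{KMK,QTF}, and Gaussian states were treated in Ref.~\cite{TKG}.
For one future copy, Acharya and Gu\c{t}\u{a}~\cite{AG} found the rate $(\log N)/N$ for qubits under the relative entropy, and Flammia and O'Donnell~\cite{FO} gave upper bounds in any dimension.
The closest result is that of Hayashi, Dasgupta and Warsi~\cite{HDW}.
They determined the exact minimax relative entropy risk over all measurements, for a pure state and $M=1$.
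The case of no data, $N=0$, is the universal approximation problem of Hayashi~\cite{Hay}.
For the related task of cloning by a quantum channel, Fei and Wang~\cite{FW} recently found the optimal fidelity at a fixed ratio of copies, for nondegenerate full-rank spectra and for normalized projectors.

In the present paper we treat mixed states of any rank, many future copies, and the whole range $-3\le\alpha<1$.
For the relative entropy, our counterpart of Eq.~(\ref{eq:cl}) is
\begin{equation}
\frac{r-1}{2}\log(1+t)+K g(t),\qquad K:=rd-\frac{r(r+1)}{2}, \label{eq:KL}
\end{equation}
where $g(t):=(1+t)\log(1+t)-t\log t$.
It is attained with Keyl's measurement~\cite{Keyl} and explicit predictive density operators.
The main difficulty is that the upper bound must be uniform over degenerate and very small eigenvalues.
We obtain this uniformity from a monotonicity property of Keyl's measurement in the sample size, which holds at every state.

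Section II fixes the setting.
Section III states and proves the theorem, and Section IV discusses it and what remains open.

\section{Preliminary}

Let $\Hilbert=\mathbf{C}^d$ with $d\ge2$ and standard basis $e_1,\dots,e_d$, and let $1\le r\le d$.
A \textit{procedure} consists of a POVM on $\Hilbert^{\otimes N}$ and, for each outcome $x$, a state $\hat\sigma(x)$ on $\Hilbert^{\otimes M}$.
We put
\[
a:=\frac{1-\alpha}{2}\in(0,2],\qquad \beta:=\frac1a,\qquad Q(\rho,\sigma):=\Tr\rho^a\sigma^{1-a}.
\]
The loss of Ref.~\cite{Tanaka} is $D^{(\alpha)}=(1-Q)/\{a(1-a)\}$ for $a\ne1$, and the relative entropy $D$ for $a=1$.
If $a\ge1$, it is infinite unless the support of $\sigma$ contains that of $\rho$.
Let $\Theta(r,\varepsilon)$ be the set of states of rank at most $r$ whose nonzero eigenvalues are at least $\varepsilon$.
The minimax risk is
\[
\risk_\alpha(N,M;r,\varepsilon):=\inf_{\text{procedures}}\ \sup_{\rho\in\Theta(r,\varepsilon)}\Exp\, D^{(\alpha)}(\rho^{\otimes M}\|\hat\sigma(x)).
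\]

A large $Q$ is bad for $a>1$ and good for $a<1$.
We therefore write $X\succeq Y$ to mean $X\ge Y$ if $a>1$ and $X\le Y$ if $a<1$.
We use three standard facts~\cite{Petz,Tom}.
\begin{itemize}
\item[(P1)] For every channel $\Lambda$, $Q(\rho,\sigma)\succeq Q(\Lambda\rho,\Lambda\sigma)$. Likewise $D$ does not increase under $\Lambda$.
\item[(P2)] $(a-1)^{-1}\log Q$ is nondecreasing in $a$, with value $D$ at $a=1$.
\item[(P3)] If $1<a\le2$ and $\sigma\ge c\sigma'$, then $Q(\rho,\sigma)\le c^{1-a}Q(\rho,\sigma')$.
\end{itemize}
Let $\|X\|_\beta:=(\Tr |X|^\beta)^{1/\beta}$.
For $X\ge0$ and every state $\sigma$ we have
\begin{equation}
\Tr X\sigma^{1-a}\succeq\|X\|_\beta, \label{eq:tanaka}
\end{equation}
with equality for $\sigma\propto X^\beta$.
This is the content of Tanaka's theorem: when $X$ is the posterior mean of $(\rho^{\otimes M})^a$, the optimizer is his generalized Bayesian predictive density operator.
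It follows that $\|X\|_\beta$ is increasing on positive operators, and that $\|X+Y\|_\beta\succeq\|X\|_\beta+\|Y\|_\beta$, also for integrals.

Next we recall Keyl's measurement.
By Schur-Weyl duality~\cite{GW}, $\Hilbert^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes S_\lambda$ and $\rho^{\otimes n}=\bigoplus_\lambda\Pi_\lambda(\rho)\otimes I$, where $\lambda$ runs over the partitions of $n$ with at most $d$ rows.
The unit highest weight vector $v_\lambda\in V_\lambda$ satisfies
\begin{equation}
\langle v_\lambda|\Pi_\lambda(X)|v_\lambda\rangle=\prod_{m=1}^d(\det X_{[m]})^{\lambda_m-\lambda_{m+1}}, \label{eq:minor}
\end{equation}
where $X_{[m]}$ is the upper left $m\times m$ block.
We write $Uv_\lambda$ for $\Pi_\lambda(U)v_\lambda$.
Keyl's measurement has outcome $(\lambda,U)$ and effects $\dim V_\lambda\,\pr{Uv_\lambda}\otimes I\,\rmd U$, where $\rmd U$ is the Haar probability on $\mathrm U(d)$.
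Expectation under this measurement on $n$ copies is denoted by $\Exp_n$.

Suppose that $\rho$ has rank exactly $r$.
For almost every $U$ there is a Cholesky factorization $U^*\rho U=TT^*$, where $T$ is $d\times r$, $T_{ki}=0$ for $k<i$, and $T_{ii}>0$.
For $i\le r$ put
\[
y_i:=T_{ii}^2,\qquad p_i:=(T^*T)_{ii},\qquad s:=\sum_i y_i,\qquad \bar y:=y/s .
\]
Then $y_i\le p_i$ and $\sum p_i=1$.
Each $p_i$ is at least the smallest nonzero eigenvalue of $\rho$.
By Eq.~(\ref{eq:minor}), only partitions with at most $r$ rows occur, and sums over $\lambda$ below are restricted to these.
The outcome density is $W_\lambda y^\lambda$, where $y^\lambda=\prod y_i^{\lambda_i}$ and $W_\lambda=f_\lambda\dim V_\lambda$ with $f_\lambda=\dim S_\lambda$.
The dimension formulas give
\begin{equation}
f_\lambda=\frac{n!\,\Delta_\lambda}{\prod_{i\le r}(\lambda_i+r-i)!},\qquad
W_\lambda=\frac{f_\lambda^2}{n!}\prod_{i\le r}\frac{(\lambda_i+d-i)!}{(d-i)!}, \label{eq:dim}
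\end{equation}
where $\Delta_\lambda=\prod_{i<k\le r}(\lambda_i-\lambda_k+k-i)$.

We write the density as $w_\lambda e^{-J}$, where $w_\lambda:=W_\lambda\prod(\lambda_i/n)^{\lambda_i}$ and
\[
J:=A+B,\qquad A:=nD(\lambda/n\|\bar y)\ge0,\qquad B:=-n\log s\ge0 .
\]
Stirling's formula shows that
\begin{equation}
w_\lambda\asymp (n+1)^{1/2}\Delta_\lambda^2\prod_{i\le r}(\lambda_i+1)^{d-2r+i-1/2}, \label{eq:stir}
\end{equation}
and that the ratio of the two sides tends to a constant as $\lambda_r\to\infty$.
The right-hand side has total degree $K-(r-1)/2$.
Note also that $K=\sum_{i\le r}(d-i)$.

\section{Main theorem}

Define
\begin{equation}
Q_r(t):=(1+at)^{(a-1)(r-1)/2}\left\{(1+t)^{1/a}-t^{1/a}\right\}^{-aK}. \label{eq:Q}
\end{equation}

\stm{Theorem}
(i) Fix $d$, $r$ and $-3\le\alpha<1$.
Let $N\to\infty$ with $M/N\to t\in(0,\infty)$, $\varepsilon_N\to0$ and $N\varepsilon_N\to\infty$.
Then
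\[
\lim\risk_\alpha(N,M;r,\varepsilon_N)=
\begin{cases}
\dfrac{4}{1-\alpha^2}\{1-Q_r(t)\}, & \alpha\ne-1,\\[2ex]
\dfrac{r-1}{2}\log(1+t)+Kg(t), & \alpha=-1.
\end{cases}
\]
(ii) For all $d$, $r$ and $N,M\ge1$,
\[
\risk_{-1}(N,M;r,0)\le(K+r-1)\,g\!\left(\frac{M}{N+K+r-1}\right).
\]
The upper bounds in (i) and (ii) are achieved with Keyl's measurement.
\medskip

Since $(r-1)/K\le2/d$, the two parts together determine the relative entropy risk over \textit{all} states of rank at most $r$ within a factor $1+2/d$ as $M/N\to t$.

The proof occupies the rest of this section.
Subsection A contains the estimates on Keyl's measurement, B proves (ii) and the upper bound in (i), and C proves the lower bound.
We assume $a\ne1$ in (i) until the last paragraph.
The letter $C$ denotes constants independent of the sample size and the state.
In A and B, $\rho$ has rank exactly $r$ unless stated otherwise, and all $o(1)$ terms are uniform over such $\rho\in\Theta(r,\varepsilon_N)$.

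\subsection{Estimates on Keyl's measurement}

Put $Z_n(y):=\sum_{\lambda\vdash n}W_\lambda y^\lambda$, so that $\int s^nZ_n(\bar y)\,\rmd U=1$.
Put $\hat p_i:=f_{\lambda-e_i}/f_\lambda$ if $\lambda-e_i$ is a partition, and $\hat p_i:=0$ otherwise.
By the branching rule, $\sum\hat p_i=1$.
Shifting $\lambda$ by one box is a device from O'Donnell and Wright~\cite{OW}, and a different correction of the estimate $\lambda/n$ appears in Ref.~\cite{PSW}.

\stm{Lemma 1}
(a) For every probability vector $\bar y$, $Z_n(\bar y)/\binom{n+K}{K}$ is nonincreasing in $n$.
(b) $\Exp_n\sum_i\hat p_i^2/y_i\le(n+K+r-1)/n$.

\pf
Let $\ell_i=\lambda_i+d-i$, so that $\sum_{i\le r}\ell_i=n+K$.
Whenever $\hat p_i>0$, Eq.~(\ref{eq:dim}) gives
\begin{equation}
nW_\lambda\hat p_i^2=\ell_iW_{\lambda-e_i}. \label{eq:box}
\end{equation}
By the Cauchy-Schwarz inequality, summing over these $i$,
\[
\sum_iW_{\lambda-e_i}=nW_\lambda\sum_i\frac{\hat p_i^2}{\ell_i}\ge\frac{n}{n+K}W_\lambda .
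\]
The left-hand side is the coefficient of $y^\lambda$ in $sZ_{n-1}(y)$, and all other coefficients of this polynomial are nonnegative.
Hence $sZ_{n-1}\ge nZ_n/(n+K)$, which is (a).
For (b), insert Eq.~(\ref{eq:box}) and sum over $\lambda'=\lambda-e_i$.
The expectation is at most
\[
\sum_{\lambda'\vdash n-1}\int W_{\lambda'}y^{\lambda'}\rmd U\sum_{i\le r}\frac{\lambda'_i+1+d-i}{n}=\frac{n-1+r+K}{n}.
\]
\eop

\stm{Lemma 2}
For each $0<c<1$, $\Exp_ne^{cJ}$ is bounded uniformly in $n$ and $\rho$.

\pf
Let $h(m,Y)=m\log(m/Y)-m+Y$, which is at least $(\sqrt m-\sqrt Y)^2$.
Then $\sqrt Y\le\sqrt{m+1}\,(1+\sqrt h)$, and so $\log\{Y/(m+1)\}\le2\sqrt h\le h+1$.
Since $h(\lfloor m\rfloor,Y)-h(m,Y)=\int_{\lfloor m\rfloor}^m\log(Y/u)\,\rmd u$, we get
\[
h(\lfloor m\rfloor,Y)\le2h(m,Y)+C .
\]
For every $Y>0$ we have $\sum_ih(\lambda_i,Yy_i)+Y(1-s)=J(\lambda)+h(|\lambda|,Y)$.

Let $b=(1-c)/2$ and $\lambda'_i=\lfloor b\lambda_i\rfloor$.
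Applying the last identity to $\lambda'$ with $Y=bn$, and to $\lambda$ with $Y=n$, gives $J(\lambda')\le(1-c)J(\lambda)+C$.
By Eq.~(\ref{eq:stir}), $w_\lambda\le Cw_{\lambda'}$.
The map $\lambda\mapsto\lambda'$ has fibers of bounded size, and $|\lambda'|$ takes at most $r$ values.
For each of these values, $\sum_{\lambda'}\int w_{\lambda'}e^{-J(\lambda')}\rmd U=1$.
Thus $\Exp_ne^{cJ}=\sum_\lambda\int w_\lambda e^{-(1-c)J}\rmd U\le C$.
\eop

The next lemma compares two sample sizes.
Fix $b>0$ and $L>0$, put $\nu:=K+(r-1)/2$, and define
\[
\Sigma_n(L):=\sum_{\lambda\vdash n:\ ND(\lambda/n\|\bar y)\le L}w_\lambda\,e^{-bND(\lambda/n\|\bar y)} .
\]

\stm{Lemma 3}
If $n/N$ and $n'/N$ have positive finite limits, then uniformly over $\min_i\bar y_i\ge\varepsilon_N/2$,
\[
n^{-\nu}\Sigma_n(L)\le(1+o(1))\,n'^{-\nu}\Sigma_{n'}(L+1).
\]

\pf
To an integer vector $\lambda$ with sum $n$ attach the cell $\{x:\lambda_i\le nx_i<\lambda_i+1\text{ for }i<r\}$ in the hyperplane $\sum x_i=1$.
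These cells tile the hyperplane and have volume $n^{-(r-1)}$.
Let $x$ lie in the cell of a term $\lambda$ of $\Sigma_n(L)$.
Let $\lambda'$ be the integer vector with sum $n'$ whose cell contains $x+(H/N)(r-1,r-3,\dots,1-r)$.
If the constant $H$ is large enough, then
\begin{equation}
(\lambda'_i-\lambda'_k)/n'\ge(\lambda_i-\lambda_k+k-i)/n\qquad(i<k). \label{eq:gap}
\end{equation}

The condition $ND(\lambda/n\|\bar y)\le L$ implies $|\sqrt{\lambda_i/n}-\sqrt{\bar y_i}|\le\sqrt{L/N}$, so $\lambda_i/n=\bar y_i(1+o(1))$.
Since $\lambda'/n'-\lambda/n=O(1/N)$, the same holds for $\lambda'/n'$, and $\lambda'$ is a partition.
The gradient of $D(\cdot\|\bar y)$ along the hyperplane is $o(1)$ between the two points.
Therefore $ND(\lambda'/n'\|\bar y)=ND(\lambda/n\|\bar y)+o(1)$.
Eqs.~(\ref{eq:stir}) and (\ref{eq:gap}) give
\[
n^{r-1-\nu}w_\lambda\le(1+o(1))\,n'^{\,r-1-\nu}w_{\lambda'} .
\]
Multiply by the exponential factors and integrate over $x$.
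The points $x$ sent to a given $\lambda'$ have volume at most $n'^{-(r-1)}$, and the claim follows.
\eop

Let $\mathcal T_L$ be the event $\{A\le L,\ B\le L\}$ for $n=N$.
If $B\le L$, then $1-s\le L/N$, and so $\bar y_i\ge y_i\ge p_i-L/N\ge\varepsilon_N/2$ for large $N$.

\stm{Lemma 4}
Let $L>1$, $b_1,b_2>0$, $c_i=b_i-1$, and $I_L=\Exp_N[e^{-c_1A-c_2B};\mathcal T_L]$. Then
\begin{align*}
I_L&\le b_1^{-(r-1)/2}b_2^{-K}+o(1)&&\text{if }b_2\le b_1,\\
I_L&\ge b_1^{-(r-1)/2}b_2^{-K}-Ce^{-L/2}-o(1)&&\text{if }b_2\ge b_1\ge1,
\end{align*}
where $C$ does not depend on $L$.

\pf
Taking $b=b_1$ in the definition of $\Sigma_n$, we have $I_L=\int_{B\le L}s^{b_2N}\Sigma_N(L)\,\rmd U$.
In the first case put $n_i=\lfloor b_iN\rfloor$.
Lemma 3 and then Lemma 1(a) give
\[
I_L\le(1+o(1))\,b_1^{-\nu}\int s^{n_2}Z_{n_1}(\bar y)\,\rmd U
\le(1+o(1))\,b_1^{-\nu}\binom{n_1+K}{K}\Big/\binom{n_2+K}{K}.
\]
The ratio of binomial coefficients tends to $(b_1/b_2)^K$.

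In the second case put $n_i=\lceil b_iN\rceil$, and use Lemma 3 with the two sample sizes exchanged.
This gives
\[
I_L\ge(1-o(1))\,b_1^{-\nu}\left\{\int s^{n_2}Z_{n_1}(\bar y)\,\rmd U-\mathrm P_{n_1}(J>L-1)\right\},
\]
because $s^{n_2}\le s^{n_1}$ and every omitted pair $(\lambda,U)$ has $J>L-1$ at sample size $n_1\ge N$.
Lemma 1(a) now bounds the integral from below by the same ratio.
Lemma 2 bounds the probability by $Ce^{-L/2}$.
\eop

\subsection{Predictive density operators and upper bounds}

Let $\mathcal K$ be a Hilbert space of dimension $m+1$, let $\chi\in\mathcal K$ be a unit vector, and let $0<\kappa<1$.
On the symmetric subspace $\mathrm{Sym}^k\mathcal K$ define
\[
\Upsilon_k(\mathcal K,\chi):=(1-\kappa)^m\kappa^{\hat n},
\]
where $\hat n$ counts the tensor factors orthogonal to $\chi$.
The eigenvalues are the probabilities of distinct values of $m$ independent geometric variables, so $\Tr\Upsilon_k\le1$.
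Normalizing an operator of trace at most one can only decrease the loss, so we may compute before normalizing.
In a state $\psi^{\otimes k}$ with $F=|\langle\chi|\psi\rangle|^2$, the observable $\hat n$ is binomial with parameters $(k,1-F)$.
Hence
\begin{align}
-\langle\log\Upsilon_k\rangle&=-m\log(1-\kappa)+k(1-F)\log(1/\kappa), \label{eq:u1}\\
\langle\Upsilon_k^{1-a}\rangle&=(1-\kappa)^{m(1-a)}\{1-(1-\kappa^{1-a})(1-F)\}^k. \label{eq:u2}
\end{align}

\stm{Proof of (ii)}
The matrix $T$, viewed as a vector in $\mathbf C^d\otimes\mathbf C^r$, purifies $U^*\rho U$.
It lies in the space $\mathcal K$ of lower triangular $d\times r$ matrices, whose dimension is $m+1$ with $m=K+r-1$.
Take $\chi=\sum\sqrt{\hat p_i}\,e_i\otimes e_i$.
Predict by normalizing $\Upsilon_M(\mathcal K,\chi)$, tracing out the $M$ factors $\mathbf C^r$, and rotating by $U^{\otimes M}$.

By Jensen's inequality, $\sqrt F=\sum\sqrt{\hat p_iy_i}\ge(\sum\hat p_i^2/y_i)^{-1/2}$.
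Lemma 1(b) then gives $\Exp F\ge1/\Exp F^{-1}\ge N/(N+m)$.
Put $t_0=M/(N+m)$ and $\kappa=t_0/(1+t_0)$.
By (P1) and Eq.~(\ref{eq:u1}), the risk is at most
\[
m\log(1+t_0)+mt_0\log(1+1/t_0)=m\,g(t_0).
\]
The risk is lower semicontinuous in $\rho$ by Fatou's lemma, so the bound extends to states of smaller rank.
\eop

For part (i) the eigenvalues must be predicted classically.
We need the following form of the local limit theorem.
Let $P_M(k|\mu)$ be the multinomial distribution on $r$ letters, and let $G(\mu)^2=(2\pi M)^{r-1}\prod\mu_i$.

\stm{Lemma 5}
For $\gamma>0$, uniformly as $M\min_i\mu_i\to\infty$,
\[
\sum_kP_M(k|\mu)^\gamma=(1+o(1))\,\gamma^{-(r-1)/2}G(\mu)^{1-\gamma}.
\]

\pf
The points $\zeta_i=(k_i-M\mu_i)/\sqrt{M\mu_i}$ lie on a lattice in a hyperplane.
Its mesh tends to zero and its cell volume is $(2\pi)^{(r-1)/2}/G$.
By Stirling's formula, $GP_M=(1+o(1))e^{-|\zeta|^2/2}$ for bounded $\zeta$.
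For all $k$, with $\delta_i=|\sqrt{k_i}-\sqrt{M\mu_i}|$, it gives
\[
GP_M\le C\prod_i\left(\frac{M\mu_i}{k_i+1}\right)^{1/2}e^{-MD(k/M\|\mu)}\le C\prod_i(1+\delta_i)e^{-\delta_i^2}.
\]
As $|\zeta_i|\le2\delta_i+\delta_i^2$, this is at most $Ce^{-|\zeta|/C}$.
The Riemann sums of $(GP_M)^\gamma$ therefore converge to the Gaussian integral.
\eop

From now on we put
\begin{equation}
v=1+at,\quad \kappa=\left(\frac{t}{1+t}\right)^{\beta},\quad b_1=\frac{1+at}{1+a^2t},\quad b_2=(1+t)(1-\kappa). \label{eq:par}
\end{equation}
Then $c_1=b_1-1=a(1-a)t/(1+a^2t)$ and $c_2=b_2-1=t(1-\kappa^{1-a})$.

Let $\Hilbert_i$ be the span of $e_i,\dots,e_d$.
On $\bigoplus_k\bigotimes_{i\le r}\mathrm{Sym}^{k_i}\Hilbert_i$, where $k_1+\dots+k_r=M$, define
\[
\Upsilon:=\bigoplus_kq(k)\bigotimes_{i\le r}\Upsilon_{k_i}(\Hilbert_i,e_i),\qquad
q(k):=\frac{P_M(k|\lambda/N)^{1/v}}{\sum_{k'}P_M(k'|\lambda/N)^{1/v}} .
\]
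Let $\Lambda$ be the channel that reads $k$, arranges the $M$ tensor factors in uniformly random order, and applies $U^{\otimes M}$.
Our main predictive density operator is
\[
\hat\sigma_1(\lambda,U):=\Lambda(\Upsilon)/\Tr\Upsilon .
\]
In this definition we let $r$ be the number of nonzero rows of $\lambda$, so the rule does not use the rank.
On $\mathcal T_L$ this number equals the true rank for large $N$.

\stm{Lemma 6}
Uniformly on $\mathcal T_L$,
\[
(1+o(1))\,Q_r(t)\,b_1^{(r-1)/2}b_2^K\,e^{-c_1A-c_2B}\succeq Q(\rho^{\otimes M},\hat\sigma_1).
\]

\pf
Let $\psi_i\in\Hilbert_i$ be the normalized $i$th column of $T$.
Since $U^*\rho U=\sum p_i\pr{\psi_i}$, we have $\rho^{\otimes M}=\Lambda(\omega)$ for
\[
\omega=\bigoplus_kP_M(k|p)\bigotimes_i\pr{\psi_i}^{\otimes k_i}.
\]
By (P1) it suffices to evaluate $Q(\omega,\Upsilon)$.
Put
\[
x=\lambda/N,\qquad \tilde p_i=p_i\left\{1-\frac{c_2}{t}\,\frac{p_i-y_i}{p_i}\right\}^{\beta},\qquad \gamma=a+\frac{1-a}{v}=\frac1{b_1},\qquad\vartheta=\frac a\gamma .
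\]
Let $S=\sum\tilde p_i^{\vartheta}x_i^{1-\vartheta}$ and $\mu_i=\tilde p_i^{\vartheta}x_i^{1-\vartheta}/S$.
Using Eq.~(\ref{eq:u2}) with $F=y_i/p_i$ and collecting powers, we obtain the identity
\begin{equation}
Q(\omega,\Upsilon)=(1-\kappa)^{K(1-a)}S^{\gamma M}\Big\{\sum_kP_M(k|x)^{1/v}\Big\}^{a-1}\sum_kP_M(k|\mu)^{\gamma}. \label{eq:id}
\end{equation}

On $\mathcal T_L$ we have $p_i-y_i=O(1/N)$, $x_i-\bar y_i=O(\sqrt{\bar y_i/N})$ and $N\bar y_i\to\infty$.
Hence $\tilde p_i=\bar y_i+O(1/N)$, and
\[
N\Big(\sum_i\tilde p_i-1\Big)=-\frac{c_2B}{at}+o(1),\qquad N\sum_i\frac{(\tilde p_i-x_i)^2}{2x_i}=A+o(1).
\]
A second-order expansion of $S$ gives
\[
\gamma M\log S=\gamma t\left\{-\vartheta\frac{c_2B}{at}-\vartheta(1-\vartheta)A\right\}+o(1)=-c_2B-c_1A+o(1).
\]
Apply Lemma 5 to the two sums in Eq.~(\ref{eq:id}).
We have $G(\mu)/G(x)\to1$, and the powers of $G$ cancel because $(a-1)(1-1/v)+1-\gamma=0$.
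What remains is $(v^{a-1}b_1)^{(r-1)/2}(1+o(1))$.
Finally, $(1-\kappa)^{1-a}=b_2\{(1+t)^\beta-t^\beta\}^{-a}$.
\eop

\stm{Proof of the upper bound in (i)}
We first check the ordering required in Lemma 4.
We have
\[
\frac{c_1}{t(\beta-1)}=\int_0^{1/t}\frac{\rmd u}{(1+\beta^2u)^2},\qquad
\frac{c_2}{t(\beta-1)}=\int_0^{1/t}\frac{\rmd u}{(1+u)^\beta}.
\]
The second integral is at least the first.
For $1/2\le\beta\le2$, this follows from $(1+u)^{\beta/2}\le1+\beta u/2\le1+\beta^2u$.
For $\beta>2$, Bernoulli's inequality shows that the second integral is at least $1/(t+\beta-1)$, whereas the first equals $1/(t+\beta^2)$.
Thus $b_2\ge b_1>1$ if $a<1$, and $0<b_2\le b_1<1$ if $a>1$.

If $a<1$, we use $Q\ge0$ outside $\mathcal T_L$.
Lemmas 4 and 6 give $\Exp\,Q(\rho^{\otimes M},\hat\sigma_1)\ge Q_r(t)-Ce^{-L/2}-o(1)$, and $L$ is arbitrary.

If $a>1$, the loss is unbounded and rare outcomes must be controlled.
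Construct $\hat\sigma_2$ as in the proof of (ii), now with $\mathcal K=\mathbf C^d\otimes\mathbf C^d$, $\chi=\sum\sqrt{\lambda_i/N}\,e_i\otimes e_i$, and $\kappa$ from Eq.~(\ref{eq:par}).
By Jensen's inequality, $1-F\le-\log F\le J/N$.
Since $|c_2|<1$, Eq.~(\ref{eq:u2}) gives $Q(\rho^{\otimes M},\hat\sigma_2)\le Ce^{cJ}$ for some fixed $c<1$ and all large $N$.

Predict with $\hat\sigma=(1-\delta)\hat\sigma_1+\delta\hat\sigma_2$.
Outside $\mathcal T_L$ we have $J>L$.
By (P3) and Lemmas 4 and 6,
\[
\Exp\,Q(\rho^{\otimes M},\hat\sigma)\le(1-\delta)^{1-a}Q_r(t)+o(1)+C\delta^{1-a}\Exp_N[e^{cJ};J>L].
\]
By Lemma 2 with an exponent between $c$ and $1$, the last expectation tends to zero as $L\to\infty$, uniformly in $N$ and $\rho$.
We let $N\to\infty$, then $L\to\infty$, and then $\delta\to0$.

Neither rule depends on $r$, and $Q_r(t)\succeq Q_{r'}(t)$ for $r'\le r$.
So the bound holds on all of $\Theta(r,\varepsilon_N)$.
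\eop

\subsection{Lower bound}

We pass to a Gaussian model.
Let $\varphi$ be the standard normal density on $\mathbf R^{r-1}$, and let $|z\rangle$, $z\in\mathbf C^K$, be the coherent states of $K$ modes.
We normalize $\rmd z$ by $\int\pr z\,\rmd z=I$.
For $\theta=(u,z)$ define the classical-quantum state
\[
\mathcal G_\tau(\theta):\ \xi\mapsto\varphi(\xi-\sqrt\tau u)\,\pr{\sqrt\tau z}.
\]
Traces include the integral over $\xi$.
Let $E=\{E_x(\xi)\}$ be a measurement with finitely many outcomes, and let $p_\theta(x)$ be its outcome probabilities in the state $\mathcal G_1(\theta)$.
With $X_\theta:=\mathcal G_t(\theta)^a$, Eq.~(\ref{eq:tanaka}) shows that the best average of $Q$ for predicting $\mathcal G_t$ under a prior $\pi$ is
\[
\mathcal V(\pi,E):=\sum_x\Big\|\int p_\theta(x)X_\theta\,\pi(\rmd\theta)\Big\|_\beta .
\]

We use Theorem 1(i) of Giovannetti, Holevo and Mari~\cite{GHM}.
If $\Phi$ is a gauge-covariant bosonic Gaussian channel and $f$ is concave on $[0,1]$ with $f(0)=0$, then $\Tr f(\Phi\omega)\ge\Tr f(\Phi\pr0)$ for every state $\omega$.

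\stm{Lemma 7}
For every $\eta>0$ there is a finitely supported prior $\pi$ such that, for all $E$, $\mathcal V(\pi,E)\succeq Q_r(t)$ up to an error $\eta$.

\pf
First let $\pi_S$ be the prior under which $u\sim N(0,SI)$ and, independently, $z$ has density $S^{-K}e^{-|z|^2/S}$.
Put $t'=tS/(1+S)$.
The operator inside the norm is $\int F_\xi\otimes Y_{\xi,x}\,\rmd\xi$, where
\begin{align*}
F_\xi(\xi')&=\int\varphi(\xi-u)\varphi(\xi'-\sqrt tu)^a\pi_S(\rmd u),\\
Y_{\xi,x}&=\int\langle z|E_x(\xi)|z\rangle\,\pr{\sqrt tz}\,\pi_S(\rmd z).
\end{align*}
A Gaussian integration gives $\|F_\xi\|_\beta=m(\xi)(1+at')^{(a-1)(r-1)/2}$, where $m$ is the marginal density of $\xi$.

Let $R=\{S/(1+S)\}^{\hat n/2}$, where $\hat n$ is the total photon number.
Then $R|z\sqrt{1+1/S}\rangle=e^{-|z|^2/2S}|z\rangle$.
Rescaling $z$ gives $Y_{\xi,x}=\Phi(\omega_x)$ with
\[
\omega_x=\frac{RE_x(\xi)R}{(1+S)^K},\qquad\Phi(\omega)=\int\langle z|\omega|z\rangle\,\pr{\sqrt{t'}z}\,\rmd z,
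\]
and $\sum_x\Tr\omega_x=1$.
The channel $\Phi$ is Gaussian and gauge-covariant.
It maps the vacuum to the thermal state with mean photon number $t'$ in each mode.
The quoted theorem, with $f(y)=y^\beta$ or $-y^\beta$, yields
\[
\|Y_{\xi,x}\|_\beta\succeq\{(1+t')^\beta-t'^\beta\}^{-aK}\,\Tr\omega_x .
\]
Integrating over $\xi$ and summing over $x$, we get $\mathcal V(\pi_S,E)\succeq Q_r(t')$.
We fix $S$ so large that $Q_r(t')$ is within $\eta/2$ of $Q_r(t)$.

Now take a sequence of maps $\theta\mapsto[\theta]$ with finite range, such that $[\theta]\to\theta$ and $|[\theta]|\le|\theta|+1$.
Let $\pi$ be the image of $\pi_S$, and let $\epsilon_\theta=\|\mathcal G_1(\theta)-\mathcal G_1([\theta])\|_1$.
If $a<1$, the triangle inequality gives
\[
|\mathcal V(\pi,E)-\mathcal V(\pi_S,E)|\le\int(\|X_\theta-X_{[\theta]}\|_\beta+\epsilon_\theta)\,\rmd\pi_S\to0 .
\]

If $a>1$, write $X_\theta(\xi)=\pr{\chi_\theta(\xi)}$ with $\chi_\theta(\xi)=\varphi(\xi-\sqrt tu)^{a/2}|\sqrt tz\rangle$.
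Put $X'_\theta=\pr{\chi_\theta-\chi_{[\theta]}}$.
For any $\delta>0$,
\[
p_\theta(x)X_\theta\le(1+\delta)p_{[\theta]}(x)X_{[\theta]}+(1+\delta^{-1})p_{[\theta]}(x)X'_\theta+(p_\theta(x)-p_{[\theta]}(x))_+X_\theta .
\]
Since $\beta<1$, we have $\Tr(X+Y)^\beta\le\Tr X^\beta+\Tr Y^\beta$ for positive operators~\cite{Bhatia}.
Together with Minkowski's inequality in $\ell^a$ and the superadditivity of $\|\cdot\|_\beta$, this gives
\[
\mathcal V(\pi_S,E)^\beta\le\{(1+\delta)\mathcal V(\pi,E)\}^\beta+\Tr\,\Xi^\beta,\qquad
\Xi=\int\{(1+\delta^{-1})X'_\theta+\epsilon_\theta X_\theta\}\,\rmd\pi_S .
\]
The operator $\Xi$ does not depend on $E$.
In the Fock basis, concavity and H\"older's inequality give, for a large fixed $l$,
\[
\Tr\,\Xi^\beta\le\int\sum_n\langle n|\Xi(\xi)|n\rangle^\beta\rmd\xi
\le C\Big\{\int\sum_n(1+|\xi|^2+|n|)^l\langle n|\Xi(\xi)|n\rangle\,\rmd\xi\Big\}^\beta .
\]
In the corresponding weighted $L^2$ norm, $\chi_\theta$ is continuous and polynomially bounded in $\theta$.
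The right-hand side therefore tends to zero by dominated convergence.
It remains to take $\delta$ small and then the map $[\cdot]$ fine enough.
\eop

Let $\theta_j=(u_j,z_j)$ be the atoms of this prior and $\pi_j$ their weights.
We label the $K$ modes by pairs $i<k\le d$ with $i\le r$.
Choose a probability vector $\bar p_1>\dots>\bar p_r>0$, set $\bar p_k=0$ for $k>r$, and put
\[
\Gamma:=\prod_{i<k\le r}(1-\bar p_k/\bar p_i).
\]
By choosing $\bar p$ we can make $\Gamma$ arbitrarily close to one.
Identify $\mathbf R^{r-1}$ isometrically with $\{u\in\mathbf R^r:\sum u_i=0\}$, normed by $(\sum u_i^2/\bar p_i)^{1/2}$.
Let $\Omega_j$ be the anti-Hermitian matrix with $(\Omega_j)_{ki}=z_{j,ik}/\sqrt{\bar p_i-\bar p_k}$ for each mode and with all other entries on or below the diagonal zero.
Define
\[
p^j=\bar p+u_j/\sqrt N,\qquad U_j=e^{\Omega_j/\sqrt N},\qquad\rho_j=U_j\,\mathrm{diag}(p^j,0)\,U_j^* .
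\]
These states belong to $\Theta(r,\varepsilon_N)$ for large $N$.
The following is an elementary case of quantum local asymptotic normality~\cite{KG,LN}, which Fei and Wang~\cite{FW} also use for their converse.

\stm{Lemma 8}
Let $n/N\to\tau>0$.
There are channels taking $\rho_j^{\otimes n}$ to $\mathcal G_\tau(\theta_j)$, and channels taking $\mathcal G_\tau(\theta_j)$ to $\rho_j^{\otimes n}$, for all $j$ and with trace norm error at most $2(1-\Gamma)+o(1)$.
The quantum part of the output of the former lies in the span of the vectors $|\sqrt\tau z_j\rangle$.

\pf
Consider only those $\lambda$ with at most $r$ rows and $|\lambda-n\bar p|\le n^{2/3}$.
We have $\Pi_\lambda(\rho_j)\ge(p^j)^\lambda\pr{U_jv_\lambda}$.
By Eq.~(\ref{eq:dim}), $f_\lambda(p^j)^\lambda=(\Gamma+o(1))P_n(\lambda|p^j)$.
Hence $\rho_j^{\otimes n}\ge(\Gamma-o(1))\omega_j$, where
\[
\omega_j=\bigoplus_\lambda P_n(\lambda|p^j)\,\pr{U_jv_\lambda}\otimes I/f_\lambda .
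\]
As $\Tr\omega_j\to1$, it follows that $\|\rho_j^{\otimes n}-\omega_j\|_1\le2(1-\Gamma)+o(1)$.

Spread $(\lambda-n\bar p)/\sqrt n$ uniformly over its lattice cell.
By the local limit theorem and Scheff\'e's lemma, the resulting density tends to $\varphi(\cdot-\sqrt\tau u_j)$ in $L^1$.
Rounding to the lattice reverses this step.

For the quantum part, a second-order expansion gives
\[
\log\det(U_j^*U_l)_{[m]}=-\frac1N\sum_{i\le m<k,\ i\le r}\frac{|z_{j,ik}|^2/2+|z_{l,ik}|^2/2-\bar z_{j,ik}z_{l,ik}}{\bar p_i-\bar p_k}+O(N^{-3/2}).
\]
By Eq.~(\ref{eq:minor}), $\langle U_jv_\lambda|U_lv_\lambda\rangle\to\langle\sqrt\tau z_j|\sqrt\tau z_l\rangle$ uniformly in $\lambda$.
A finite family of vectors is isometric to the columns of the square root of its Gram matrix.
So for each $\lambda$ there are channels in both directions between these two families of pure states, with errors tending to zero uniformly.
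Combining them with the classical maps proves the lemma.
\eop

\stm{Proof of the lower bound in (i)}
For weights $w=(w_j)$ and states $\sigma=(\sigma_j)$, put $V(w;\sigma)=\|\sum w_j\sigma_j^a\|_\beta$.
Consider any procedure, with outcome densities $p_j(x)$ under $\rho_j$, and put $w_j(x)=\pi_jp_j(x)$.
Let $\sigma'_j$ be the image of $\rho_j^{\otimes M}$ under the channel of Lemma 8 with $\tau=t$.
By (P1) and Eq.~(\ref{eq:tanaka}),
\[
\sum_j\pi_j\Exp_{\rho_j}Q(\rho_j^{\otimes M},\hat\sigma)\succeq\int V(w(x);\sigma')\,\rmd x .
\]

We now use a simple fact.
Let $\Psi$ be continuous and positively homogeneous of degree one on a closed cone of finite dimension.
Then for every $\delta>0$ there is $C_\delta$ with
\begin{equation}
|\Psi(X)-\Psi(Y)|\le\delta(\|X\|+\|Y\|)+C_\delta\|X-Y\|. \label{eq:hom}
\end{equation}
This holds uniformly if $\Psi$ depends continuously on a parameter in a compact set.

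First apply Eq.~(\ref{eq:hom}) to $(\sigma_j(\xi))_j\mapsto\Tr\{\sum w_j\sigma_j(\xi)^a\}^\beta$ with $\sum w_j=1$, and integrate over $\xi$.
This allows us to replace $\sigma'_j$ by $\mathcal G_t(\theta_j)$.
Next apply it to $w\mapsto V(w;(\mathcal G_t(\theta_j))_j)$.
This allows us to merge the outcomes into finitely many classes, on each of which $w(x)/\sum_jw_j(x)$ is nearly constant.
It also allows us to replace the measured state $\rho_j^{\otimes N}$ by the image of $\mathcal G_1(\theta_j)$ under the reverse channel of Lemma 8.

The result is $\mathcal V(\pi,E)$ for some measurement $E$.
Given the finite prior, the total error is at most $\eta$ for all procedures, once $\Gamma$ is close enough to one and $N$ is large.
By Lemma 7, some $\rho_j$ satisfies $\Exp\,Q(\rho_j^{\otimes M},\hat\sigma)\succeq Q_r(t)$ up to an error $2\eta$.
Since $\eta$ is arbitrary, (i) holds for $\alpha\ne-1$.

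Finally, (P2) and Jensen's inequality show that $\Exp D\le(a-1)^{-1}\log\Exp Q$ for $a>1$, and that the reverse inequality holds for $a<1$.
As $a\to1$, $(a-1)^{-1}\log Q_r(t)$ tends to the value (\ref{eq:KL}).
Letting $a\downarrow1$ in the upper bound and $a\uparrow1$ in the lower bound gives the case $\alpha=-1$.
\eop

\section{Remarks}

The states of rank $r$ form a manifold of real dimension $k=2K+r-1$.
The value (\ref{eq:KL}) can be written as
\[
\frac k2\log(1+t)+Kt\log(1+1/t).
\]
Compared with Eq.~(\ref{eq:cl}), each of the $K$ pairs of noncommuting parameters thus costs an extra $t\log(1+1/t)$, which increases to one nat as $t\to\infty$.
The lower bound comes from spectra with $\bar p_1\gg\dots\gg\bar p_r$, and the upper bound shows that degenerate spectra are no harder.

One may also purify the copies at random and estimate a pure state in dimension $rd$, as in Ref.~\cite{PSTW}.
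Eq.~(\ref{eq:u1}) then gives the bound $(rd-1)g(M/(N+rd))$.
For $r=d$ large and $M/N\to t$, this is about twice the minimax risk.

Part (i) covers all pure states when $r=1$.
For $r\ge2$ it excludes nonzero eigenvalues of order $1/N$ or smaller.
We have not proved that its limit remains valid when such eigenvalues are allowed.
For the relative entropy, part (ii) shows that they can raise the limit by at most $(r-1)\{g(t)-\frac12\log(1+t)\}$.
Even for multinomial prediction, the sharp constant at the boundary requires special treatment of small counts~\cite{BS}, and a quantum version of that argument is an open problem.

\begin{thebibliography}{99}
\bibitem{Ait} J. Aitchison, Biometrika \textbf{62}, 547 (1975).
\bibitem{Cor} J. M. Corcuera and F. Giummol\`e, Scand. J. Statist. \textbf{26}, 265 (1999).
\bibitem{LB} F. Liang and A. Barron, IEEE Trans. Inf. Theory \textbf{50}, 2708 (2004).
\bibitem{TK} F. Tanaka and F. Komaki, Phys. Rev. A \textbf{71}, 052323 (2005).
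\bibitem{Tanaka} F. Tanaka, \textit{Generalized Bayesian predictive density operators}, arXiv:quant-ph/0602072.
\bibitem{KMK} T. Koyama, T. Matsuda, and F. Komaki, Entropy \textbf{19}, 618 (2017).
\bibitem{QTF} M. Quadeer, M. Tomamichel, and C. Ferrie, \textit{Minimax quantum state estimation under Bregman divergence}, arXiv:1808.08984.
\bibitem{TKG} F. Tanaka and F. Komaki, \textit{Bayesian prediction of the Gaussian states from $n$ sample}, arXiv:quant-ph/0510176.
\bibitem{AG} A. Acharya and M. Gu\c{t}\u{a}, \textit{Minimax estimation of qubit states with Bures risk}, arXiv:1708.04941.
\bibitem{FO} S. T. Flammia and R. O'Donnell, Quantum \textbf{8}, 1381 (2024).
\bibitem{HDW} M. Hayashi, A. Dasgupta, and N. A. Warsi, \textit{Haar-Bayesian pure-state prediction under relative-entropy loss: arbitrary-effect reduction and global optimality}, arXiv:2609.10072.
\bibitem{Hay} M. Hayashi, \textit{Universal approximation of multi-copy states and universal quantum lossless data compression}, arXiv:0806.1091.
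\bibitem{FW} J. Fei and J. Wang, \textit{Asymptotically optimal mixed-state cloning}, arXiv:2609.35986.
\bibitem{Keyl} M. Keyl, Rev. Math. Phys. \textbf{18}, 19 (2006).
\bibitem{Petz} D. Petz, Rep. Math. Phys. \textbf{23}, 57 (1986).
\bibitem{Tom} M. Tomamichel, \textit{Quantum Information Processing with Finite Resources} (Springer, 2016).
\bibitem{GW} R. Goodman and N. R. Wallach, \textit{Symmetry, Representations, and Invariants} (Springer, 2009).
\bibitem{OW} R. O'Donnell and J. Wright, \textit{Efficient quantum tomography}, Proc. 48th ACM STOC, 899 (2016).
\bibitem{PSW} A. Pelecanos, J. Spilecki, and J. Wright, \textit{The debiased Keyl's algorithm: a new unbiased estimator for full state tomography}, arXiv:2510.07788.
\bibitem{GHM} V. Giovannetti, A. S. Holevo, and A. Mari, \textit{Majorization and additivity for multimode bosonic Gaussian channels}, Theor. Math. Phys. \textbf{182}, 284 (2015), arXiv:1405.4066.
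\bibitem{Bhatia} R. Bhatia, \textit{Matrix Analysis} (Springer, 1997).
\bibitem{KG} J. Kahn and M. Gu\c{t}\u{a}, Commun. Math. Phys. \textbf{289}, 597 (2009).
\bibitem{LN} S. Lahiry and M. Nussbaum, \textit{Minimax estimation of low-rank quantum states and their linear functionals}, arXiv:2111.03279.
\bibitem{PSTW} A. Pelecanos, J. Spilecki, E. Tang, and J. Wright, \textit{Mixed state tomography reduces to pure state tomography}, arXiv preprint (2025).
\bibitem{BS} D. Braess and T. Sauer, J. Approx. Theory \textbf{128}, 187 (2004).
\end{thebibliography}

\end{document}
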